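\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\ex{{\mathbb E}}
\def\pr{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\X{{\mathcal X}}
\def\R{{\mathcal R}}
\def\one{{\mathbf 1}}
\def\eps{\epsilon}

\title{Random quantum $k$-SAT has an entangled satisfiable phase for every $k\ge 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $m$ generic rank-one constraints on random $k$-subsets of $n$ qubits. Satisfying product states exist when $m/n$ is below an explicit constant $\alpha_k$, and do not exist above it. Ambainis, Kempe and Sattath (JACM 2012) proved that entangled satisfying states survive beyond $\alpha_k$ if $k\ge 12$. A non-rigorous cavity computation suggests the same for $k\ge7$, and the case $k=6$ was open. We prove that this entangled satisfiable phase exists for every $k\ge 6$. The proof uses no form of the local lemma. It rests on the fact that, near $\alpha_k$, the product solutions outnumber the dimension of the Hilbert space by an exponential factor.
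\end{abstract}

\section{Introduction}

Quantum satisfiability was introduced by Bravyi~\cite{Bra} in 2006. A clause of classical $k$-SAT forbids one of the $2^k$ assignments to $k$ bits. A clause of quantum $k$-SAT forbids one direction in the $2^k$-dimensional state space of $k$ qubits, and an instance is satisfiable if some nonzero state of the whole system has no component along any forbidden direction. Equivalently, the sum of the corresponding projectors is a frustration-free Hamiltonian. The study of random instances began with Laumann, Moessner, Scardicchio and Sondhi~\cite{LMSS}. In their model the clauses sit on the edges of the random hypergraph $H_k(n,m)$, formed by $m$ independent uniform $k$-subsets of $[n]$, and the forbidden directions are independent and uniform.

Satisfiability by \emph{product} states is well understood. Laumann, L\"auchli, Moessner, Scardicchio and Sondhi~\cite{LLMSS} showed that a generic instance has a product solution if and only if its edges have a system of distinct representatives (SDR); see also Lee, Macris, Ravelomanana and Vantalon~\cite{LMRV}. For $k\ge3$ define $\lambda=\lambda_k>0$ and $\alpha_k$ by
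\begin{equation}\label{eq:alpha}
\frac{\lambda(e^\lambda-1)}{e^\lambda-1-\lambda}=k,\qquad
\alpha_k=\frac{\lambda}{k(1-e^{-\lambda})^{k-1}} .
\end{equation}
Then $\alpha_k\le 1$ is the sharp threshold of $m/n$ for the existence of an SDR in $H_k(n,m)$~\cite{DGMMPR,FP,FM}. For example, $\alpha_6\approx0.9974$.

This raises the question, posed in~\cite{LLMSS}, of the values of $k$ for which random instances stay satisfiable on an interval of densities above $\alpha_k$. Such an interval is called an \emph{entangled satisfiable phase}. Ambainis, Kempe and Sattath~\cite{AKS} proved a quantum Lov\'asz local lemma and deduced satisfiability up to a density of order $2^k/k^2$. This gives the phase for $k\ge12$ (the range is quoted as $k\ge 12$ in~\cite{LLMSS} and as $k\ge13$ in~\cite{SMLM}). Sattath, Morampudi, Laumann and Moessner~\cite{SMLM} proved a quantum version of Shearer's criterion. Evaluating it numerically by the cavity method, and neglecting rare regions of high degree, they obtained the non-rigorous range $k\ge7$. The authors of~\cite{LMRV} write that ``what happens for $3\le k\le 6$ is unclear.''

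We prove the prediction for $7\le k\le 11$ and settle the case $k=6$.

\begin{thm}\label{thm:main}
For every $k\ge6$ there is $\eps>0$ such that the following holds. If $m\le(\alpha_k+\eps)n$, then asymptotically almost surely (a.a.s.) every choice of rank-one constraints on the edges of $H_k(n,m)$ has a satisfying state.
\end{thm}

Together with the results above on product states, this gives the entangled phase.

\begin{cor}
Let $k\ge6$, let $\eps$ be as in Theorem~\ref{thm:main}, and let $m\sim\alpha n$ with $\alpha_k<\alpha<\alpha_k+\eps$. Then a.a.s.\ a random quantum $k$-SAT instance has a satisfying state, but has no satisfying product state.
\end{cor}

\begin{remark}
On the $k$-uniform hypertree in which every vertex has degree $t$, Shearer's criterion requires $2^{-k}\le (k-1)^{k-1}/((t-1)k^k)$; see~\cite{SMLM}. For $k=6$ this means $t\le5$, whereas the $2$-core of our random hypergraph has average degree above $6$.
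\end{remark}

\begin{remark}
Our $\eps$ is very small, and we do not locate the satisfiability threshold. We prove nothing for $k\le5$. The argument needs the exponent in Lemma~\ref{lem:key}(a) to exceed $\ln2$, and for $k=5$ the same computation gives only about $0.57$.
\end{remark}

The proof has three parts. First, near $\alpha_k$ there are exponentially more than $2^n$ SDRs. Second, a Hilbert function estimate turns this surplus into a set of $\Omega(n)$ qubits in the core whose states may be prescribed arbitrarily. We have no control over the location of this set, and it may move whenever a clause is added. Third, an interpolation shows that such sets nevertheless allow long paths of clauses to be satisfied at almost no cost, although each path uses up one degree of freedom of the product solutions.

\subsection{Other related work}

Upper bounds on the satisfiability threshold are due to Bravyi, Moore and Russell~\cite{BMR} and to Ravelomanana~\cite{Rav}, whose bound has order $2^k/k$. He, Li, Sun and Zhang~\cite{HLSZ} showed that the quantum Shearer criterion is tight when the local dimension may be large. Morampudi, Hsu, Sondhi, Moessner and Laumann~\cite{MHSML} studied the ground space for $k=3$ numerically.

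Several of our tools have appeared before. The construction of a product solution from each SDR, by perturbing product constraints, is from~\cite{LLMSS}. Sprinkling onto a nearly square $2$-core was used by Gao and Nelson~\cite{GN} to find minors in random matroids. We count matchings with the monomer--dimer recursion of Heilmann and Lieb~\cite{HL}, in the form developed for sparse random graphs by Zdeborov\'a and M\'ezard~\cite{ZM} and by Bordenave, Lelarge and Salez~\cite{BLS}.

\section{Preliminaries}

A hypergraph $H$ consists of a finite set $V$ and a family of nonempty subsets of $V$, with repetitions allowed. For a set $S$ of edges, $\partial S$ denotes the union of these edges. A \emph{matching} assigns to some of the edges $e$ distinct representatives $v\in e$. Its size is the number of such edges, and it is an SDR if every edge has a representative.

A \emph{constraint} on an edge $e$ is a linear functional $\phi_e$ on $(\CC^2)^{\otimes e}$. A vector $\psi\in(\CC^2)^{\otimes V}$ satisfies it if $(\phi_e\otimes I)\psi=0$. We call $H$ \emph{satisfiable} if for \emph{every} choice of constraints some nonzero $\psi$ satisfies all of them. Subhypergraphs of satisfiable hypergraphs are satisfiable. The existence of a solution is expressed by the vanishing of minors. Hence, if $H$ is not satisfiable, the choices of constraints that have a solution form a proper algebraic subset.

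\begin{prop}[\cite{LLMSS,LMRV}]\label{prop:sdr}
If $H$ has an SDR, then every choice of constraints is satisfied by a nonzero product state.
\end{prop}

(The statement for almost every choice implies the statement for every choice, since the unit product states form a compact set.)

We work in the \emph{slot model}. Each of the $m$ edges has $k$ ordered slots, each slot holds an independent uniform vertex of $[n]$, and the edge is the set of vertices in its slots. If $m=O(n)$, then with probability bounded away from zero no edge holds a vertex twice, and on this event the model is $H_k(n,m)$. So it suffices to prove Theorem~\ref{thm:main} in the slot model.

The \emph{core} is what remains after repeatedly deleting a vertex that occupies at most one slot, together with its edge if it has one. This process gives the edges outside the core distinct representatives outside the core. Put
\[
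\nu=1-e^{-\lambda}(1+\lambda),
\]
and let $D$ be a Poisson($\lambda$) variable conditioned on $D\ge2$. By~\eqref{eq:alpha}, $\ex D=k$. For $k\ge6$ we have $\nu>0.9$. The following facts are standard~\cite{Mol,CW,DM}.

\begin{prop}\label{prop:core}
Let $m=\lfloor\alpha n\rfloor$.
\begin{enumerate}
\item[(a)] For $\alpha$ in a neighbourhood of $\alpha_k$, the numbers of vertices and edges of the core, divided by $n$, converge in probability to continuous functions of $\alpha$. Both functions equal $\nu$ at $\alpha_k$.
\item[(b)] Given its vertex set, its set of edge labels and its degree sequence, the core is distributed as the configuration model. If $\alpha=\alpha_k$, its empirical degree distribution converges in probability to the law of $D$.
\end{enumerate}
\end{prop}

All asymptotics are as $n\to\infty$ with the other parameters fixed.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

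Fix $k\ge6$. Choose $0<\beta<1/2$, and then an integer $r$, such that for large $n$
\begin{equation}\label{eq:beta}
\sum_{i\le2\beta n}\binom{3kn}{i}\le e^{0.005n},\qquad (1-\beta^{2k-4})^{r-1}\le\frac1{200}.
\end{equation}
Put $J=2r$. Next choose positive constants $\delta,\gamma,\kappa,\rho,\eps$, in this order, each sufficiently small in terms of all the earlier ones. Put $L=\lfloor\rho n\rfloor$.

\medskip
{\bf Step 1} ({\em A nearly square core}): Let $H$ be the slot model with $\lfloor(\alpha_k+\eps)n\rfloor$ edges, and let $\Gamma$ be its core. Let $\Gamma^*\subseteq\Gamma$ be the core of the first $\lfloor\alpha_kn\rfloor$ edges. Let $H^-$ consist of the first $\lfloor(\alpha_k-\delta)n\rfloor$ edges, and let $C$ be the vertex set of the core of $H^-$. By Proposition~\ref{prop:core}(a), a.a.s.
\begin{equation}\label{eq:sizes}
|C|\ge(\nu-\beta/2)n\ge n/2,\quad\mbox{and $\Gamma^*$ and $\Gamma$ have $(\nu\pm\rho/40)n$ vertices and edges.}
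\end{equation}
We need one routine lemma and one key lemma.

\begin{lemma}\label{lem:sparse}
A.a.s.\ every set $S$ of at most $2\gamma n$ edges of $H$ has $|\partial S|\ge(k-3/2)|S|$.
\end{lemma}

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item[(a)] For every fixed $\theta>0$, a.a.s.\ $\Gamma^*$ has at least $e^{0.72n}$ matchings of size at least $(\nu-\theta)n$.
\item[(b)] For every $\gamma>0$ there is $\kappa>0$ such that a.a.s.\ every set $S$ of edges of $\Gamma^*$ with $\gamma n\le|S|\le(\nu-\gamma)n$ has $|\partial S|\ge|S|+\kappa n$.
\end{enumerate}
\end{lemma}

{\bf Step 2} ({\em Chains among the sprinkled edges}): Call the edges of $H$ outside $H^-$ \emph{sprinkled}. A \emph{chain of $H$} is a sequence $e_1,\dots,e_J$ of distinct sprinkled edges with the following two properties.
\begin{itemize}
\item For $1\le i<J$, the last slot of $e_i$ and the first slot of $e_{i+1}$ hold the same vertex $u_i$, which occupies no other slot of $H$. We call these vertices \emph{inner}.
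\item All the other slots of $e_1,\dots,e_J$ hold vertices of $C$.
\end{itemize}
Inner vertices lie outside $C$, so a chain is determined by any one of its edges. In particular, distinct chains share no edge and no inner vertex.

\begin{lemma}\label{lem:chains}
A.a.s.\ $H$ has at least $L$ chains.
\end{lemma}

Expose $H^-$, the set of sprinkled slots that miss $C$, and the vertices in those slots. This determines the chains. Select $L$ of them by a fixed rule, and expose all slots outside the selected chains. Let $H_0$ be obtained from $H$ by deleting the edges and inner vertices of the selected chains, and let $\Gamma_0$ be the core of $H_0$. Since $C\subseteq V(\Gamma_0)$, the core $\Gamma$ is the union of $\Gamma_0$ and the selected chains.

The unexposed slots are independent and uniform on $C$. Define a \emph{random tuple} to be the set of values of $k-2$ independent uniform elements of $C$. Then $H$ is obtained from $H_0$ by adding $L$ independent copies of the following gadget.
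\begin{itemize}
\item A \emph{random chain} has new vertices $u_1,\dots,u_{J-1}$ and edges $e_i=\{u_{i-1},u_i\}\cup T_i$ for $1\le i\le J$. Here $u_0$ and $u_J$ are uniform in $C$, the $T_i$ are random tuples, and all these choices are independent.
\end{itemize}

A tuple is obtained from its edge by dropping two slots. So, by Lemma~\ref{lem:sparse}, a.a.s.\ any $s_1$ edges of $H_0$ and $s_2$ tuples of the selected chains, with $s_1+s_2\le2\gamma n$, together cover at least
\begin{equation}\label{eq:small}
(k-3/2)s_1+(k-7/2)s_2\ \ge\ \tfrac54(s_1+2s_2)
\end{equation}
vertices.

\medskip
{\bf Step 3} ({\em Cutting a chain}): We use two more kinds of gadget.
\begin{itemize}
\item For $1\le j\le r$, a \emph{random broken chain of type $j$} is a random chain with $e_{2j-1}$, $e_{2j}$ and $u_{2j-1}$ deleted.
\item A \emph{random patch} consists of four edges $T,T,T',T'$, where $T$ and $T'$ are independent random tuples.
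\end{itemize}
To \emph{cut a chain at $j$} is to replace it by its broken chain of type $j$, together with the patch on $T_{2j-1}$ and $T_{2j}$.

\begin{obs}\label{obs:cut}
If a hypergraph is satisfiable after a chain is cut, then it was satisfiable before.
\end{obs}

Indeed, put the qubit $u_{2j-1}$ in the state $|0\rangle$. Contracting the constraint on $e_{2j-1}$ with this state, and with each of the two basis vectors at $u_{2j-2}$, gives two constraints on $T_{2j-1}$. A state that satisfies both of them satisfies the constraint on $e_{2j-1}$. (If $u_{2j-2}\in T_{2j-1}$, we omit the second contraction and one constraint suffices.) The edge $e_{2j}$ is treated in the same way.

\medskip
{\bf Step 4} ({\em A large free set}): The following property is the one we carry through the rest of the proof.

\begin{definition}
A set $B$ of vertices is \emph{free} in a hypergraph if the hypergraph obtained by adding the edges $\{v\}$, $v\in B$, is satisfiable.

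A collection $\X$ of broken chains and patches is \emph{good} if there is a set $B\subseteq C$ with $|B|\ge\beta n$ that is free in the hypergraph formed by $H_0$, the broken chains of $\X$, and those patches of $\X$ that are not contained in $B$. A collection that also contains chains is \emph{good} if its chains can all be cut so that the result is good.
\end{definition}

Subsets of free sets are free, and subcollections of good collections are good.

For $0\le\tau\le1$, let $\X_\tau$ be a collection of fresh independent random gadgets, whose numbers are independent Poisson variables with means
\[
2L\tau\ \mbox{(chains)},\qquad 4L(1-\tau)\ \mbox{(broken chains of each type)},\qquad \frac{(2-\tau)L}{100}\ \mbox{(patches)}.
\]

\begin{lemma}\label{lem:start}
A.a.s.\ $\X_0$ is good.
\end{lemma}

{\bf Step 5} ({\em Interpolation}): Finally we trade the broken chains and some of the patches for whole chains.

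\begin{lemma}\label{lem:interp}
$\pr(\X_1\mbox{ is not good})\le\pr(\X_0\mbox{ is not good})+o(1)$.
\end{lemma}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:start} and~\ref{lem:interp}, a.a.s.\ $\X_1$ is good. Also a.a.s.\ $\X_1$ contains at least $L$ chains. Hence a.a.s.\ the collection of the $L$ selected chains of $H$ is good. Cut these chains accordingly, let $H'$ be the resulting hypergraph, and let $B$ be the set given by the definition.

Fix any constraints on $H'$. Since $JL\le\gamma n$, the bound~\eqref{eq:small} and Hall's theorem show that the edges of the patches contained in $B$ have an SDR. By Proposition~\ref{prop:sdr}, their constraints are satisfied by a nonzero product state $\bigotimes_{v\in B}p_v$. On each $\{v\}$ with $v\in B$, place a constraint whose kernel is spanned by $p_v$. As $B$ is free, there is a nonzero state $(\bigotimes_{v\in B}p_v)\otimes\psi$ that satisfies all the other constraints of $H'$. This state satisfies the patches in $B$ as well. So $H'$ is satisfiable, and by Observation~\ref{obs:cut} so is $H$. Smaller values of $m$ follow by deleting edges. \qed

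\medskip
We prove Lemmas~\ref{lem:sparse}, \ref{lem:chains} and~\ref{lem:interp} next. Lemma~\ref{lem:start} is deduced from Lemma~\ref{lem:key} in Section~\ref{sec:start}, and Lemma~\ref{lem:key} is proved in Section~\ref{sec:key}.

\subsection{Proofs of Lemmas~\ref{lem:sparse}, \ref{lem:chains} and~\ref{lem:interp}}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Expose the $ks$ slots of $s$ given edges in turn. If they hold fewer than $(k-3/2)s$ vertices, then at least $3s/2$ slots repeat an earlier vertex. Each slot does so with conditional probability at most $ks/n$. For a constant $c_k$, the failure probability is therefore at most
\[
\sum_{1\le s\le2\gamma n}\binom{2n}{s}2^{ks}(ks/n)^{3s/2}\le\sum_{1\le s\le2\gamma n}\big(c_k\sqrt{s/n}\,\big)^s=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chains}]
A.a.s.\ $H^-$ has at least $e^{-k}n/2$ isolated vertices, and $|C|\ge n/2$. Condition on such an $H^-$. Choose $J$ sprinkled edges in order, and choose $J-1$ isolated vertices of $H^-$ as the inner vertices. Using $\eps\le\delta$, the expected number of chains is at least
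\[
(1-o(1))\,(\delta n)^J\,(e^{-k}n/2)^{J-1}\,n^{-2(J-1)}\,2^{-kJ}\,e^{-2k\delta J}\ \ge\ 2\rho n .
\]
Since chains share no edge and no inner vertex, changing one slot changes their number by $O(1)$. The lemma follows from Azuma's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
Condition on $H_0$ and $C$, and let $p(\tau)$ be the probability that $\X=\X_\tau$ is not good. For each kind of gadget, consider the probability that $\X$ is good but stops being good when one more random gadget of that kind is added. Call this probability $\Delta_{\rm ch}$ for chains, $\Delta_j$ for broken chains of type $j$, and $\Delta_{\rm pa}$ for patches. Differentiating the Poisson weights gives
\begin{equation}\label{eq:deriv}
p'(\tau)=2L\Delta_{\rm ch}-4L\sum_{j=1}^r\Delta_j-\frac{L}{100}\Delta_{\rm pa}.
\end{equation}

Take a random chain independent of $\X$. Let $P_j$ and $Q_j$ be the broken chain and the patch obtained by cutting it at $j$. The patches $Q_1,\dots,Q_r$ are independent, and for each $j$ the gadgets $P_j$ and $Q_j$ are independent. Adding the chain to $\X$ gives a good collection whenever some $\X+Q_j+P_j$ is good. Writing $q(\X)=\pr(\X+Q_1\mbox{ is not good}\mid\X)$, we obtain
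\begin{equation}\label{eq:split}
\Delta_{\rm ch}\le\ex\big[1_{\{\X\ {\rm good}\}}\,q(\X)^r\big]+\sum_{j=1}^r\pr\big(\X+Q_j\mbox{ is good},\ \X+Q_j+P_j\mbox{ is not}\big).
\end{equation}

Suppose that $\X$ is good, with set $B$. A new patch lies inside $B$ with probability at least $\beta^{2k-4}$, and then the same $B$ shows that the enlarged collection is good. Thus $q(\X)\le1-\beta^{2k-4}$. By~\eqref{eq:beta}, the first term of~\eqref{eq:split} is at most $\Delta_{\rm pa}/200$.

Let $K$ be the number of patches in $\X$, and let $s=\ex K\ge L/100$. The law of $\X+Q_j$ has density $K/s$ with respect to the law of $\X$. So the $j$th summand in~\eqref{eq:split} is at most
\[
2\Delta_j+\ex\big[(K/s)1_{\{K>2s\}}\big]=2\Delta_j+e^{-\Omega(n)}.
\]
Substituting both bounds into~\eqref{eq:deriv} gives $p'(\tau)\le e^{-\Omega(n)}$, uniformly in $\tau$, $H_0$ and $C$.
\end{proof}

\section{Proof of Lemma~\ref{lem:start}}\label{sec:start}

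\subsection{Many SDRs force a large free set}

The \emph{trace} of an SDR on a vertex set $U$ records, for each $v\in U$, the edge that $v$ represents, if any. Write $\deg(v)$ for the number of edges containing $v$.

\begin{lemma}\label{lem:hilbert}
Let $F$ be a hypergraph on $V$, and let $U\subseteq V$. If $F$ has $P$ SDRs with distinct traces on $U$, then
\[
P\le2^{|V|}\sum_{\substack{B\subseteq U\\ B\ {\rm free\ in}\ F}}\ \prod_{v\in B}\deg(v).
\]
\end{lemma}

\begin{proof}
Grade the ring $\R=\CC[x_v,y_v:v\in V]$ by $\mathbb Z^V$, recording the degree in each pair $(x_v,y_v)$. Let $\one=(1,\dots,1)$, and identify $\R_\one$ with the dual of $(\CC^2)^{\otimes V}$. A constraint on $e$ is a form $f_e$ of degree one in each pair $(x_v,y_v)$ with $v\in e$, and of degree zero in the other pairs. Let $I$ be the ideal generated by the $f_e$. Then $I_\one$ is the annihilator of the solution space, so the solution space has dimension $\dim(\R/I)_\one$.

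Define $d\in\mathbb Z^V$ by $d_v=1+\deg(v)$ for $v\in U$, and $d_v=1$ otherwise. We bound $\dim(\R/I)_d$ from both sides.

For the lower bound, take distinct nonzero numbers $c_e$ and put $f^0_e=\prod_{v\in e}(x_v-c_ey_v)$. Work in the chart where every $y_v$ equals $1$. To an SDR associate the point with $x_v=c_e$ if $v$ represents $e$, and $x_v=0$ if $v$ represents no edge. At this point exactly one factor of each $f^0_e$ vanishes, namely the factor of the representative of $e$. So the point is a common zero of the $f^0_e$, and the gradients of the $f^0_e$ there are linearly independent.

Our $P$ points have distinct projections to $\CC^U$, and the coordinate $x_v$ takes at most $1+\deg(v)$ values on them. By Lagrange interpolation, evaluation at these points maps $\R_d$ onto $\CC^P$. By the implicit function theorem, every system $f=(f_e)$ close enough to $f^0$ has a common zero near each of the points, and evaluation at these zeros is still onto. Evaluation vanishes on $I_d$. Hence
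\begin{equation}\label{eq:lower}
\dim(\R/I)_d\ge P\quad\mbox{for all $f$ in a neighbourhood of $f^0$.}
\end{equation}

For the upper bound, let $\ell_v$ be a nonzero linear form in $x_v,y_v$ for each $v\in U$. Let $A$ be any graded quotient ring of $\R$. Fix $v\in U$ and fix the degrees at all the other vertices, and write $A_i$ for the piece of degree $i$ at $v$. For $i\ge2$,
\[
\dim A_i\le\dim A_{i-1}+\dim(A/\ell_v)_i\le\dim A_{i-1}+\dim(A/\ell_v)_1 .
\]
The second inequality holds because $(A/\ell_v)_i=\ell^{\,i-1}(A/\ell_v)_1$ for any linear form $\ell$ in $x_v,y_v$ that is independent of $\ell_v$. Therefore $\dim A_{d_v}\le\dim A_1+\deg(v)\dim(A/\ell_v)_1$. Applying this at each $v\in U$ in turn gives
\begin{equation}\label{eq:upper}
\dim(\R/I)_d\le\sum_{B\subseteq U}\Big(\prod_{v\in B}\deg(v)\Big)\dim\big(\R/(I+(\ell_v:v\in B))\big)_\one .
\end{equation}

Every dimension on the right is at most $2^{|V|}$. If $B$ is not free, then that dimension is zero for all $(f,(\ell_v))$ outside a proper algebraic set. Choose $(f,(\ell_v))$ outside these finitely many sets, with $f$ as in~\eqref{eq:lower}. The lemma now follows from~\eqref{eq:lower} and~\eqref{eq:upper}.
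\end{proof}

\subsection{Counting SDRs after the chains are removed}

The collection $\X_0$ has no chains. A.a.s.\ it has at most $5rL$ broken chains and at most $L/40$ patches, and we condition on such numbers. Let $\Gamma_1$ be $\Gamma_0$ together with these patches, which contribute at most $L/10$ edges. Let $N_1$ and $M_1$ be the numbers of vertices and edges of $\Gamma_1$. A chain has one more edge than it has inner vertices, so~\eqref{eq:sizes} gives
\begin{equation}\label{eq:surplus}
N_1-M_1\ge L-L/10-L/10=4L/5 .
\end{equation}
By~\eqref{eq:sizes} and Lemma~\ref{lem:key}(a) with $\theta=\rho/40$, a.a.s.
\begin{equation}\label{eq:many}
\mbox{$\Gamma$ has at least $e^{0.72n}$ matchings that miss at most $L/10$ vertices and $L/10$ edges.}
\end{equation}

\begin{lemma}\label{lem:hall}
A.a.s.\ every set $S$ of edges of $\Gamma_1$ satisfies
\[
|\partial S|\ge\begin{cases}(1+\kappa/2)|S|&\mbox{if }|S|\le(\nu-\gamma)n,\\ |S|+L/2&\mbox{otherwise.}\end{cases}
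\]
\end{lemma}

\begin{proof}
Given $H_0$ and $C$, the tuples of the patches have the same law as an equal number of tuples of the selected chains. So~\eqref{eq:small} covers the case $|S|\le2\gamma n$.

Suppose that $2\gamma n\le|S|\le(\nu-\gamma)n$. All but at most $L/5$ edges of $S$ lie in $\Gamma^*$, so Lemma~\ref{lem:key}(b) gives $|\partial S|\ge|S|-L/5+\kappa n\ge|S|+\kappa n/2$.

Finally, suppose that some $S$ with $|S|>(\nu-\gamma)n$ has $|\partial S|<|S|+L/2$. Choose one by a rule that depends only on $\Gamma_1$, and put $W=V(\Gamma_1)\setminus\partial S$. The previous case, applied to a subset of $S$, gives $|\partial S|\ge(\nu-\gamma)n$, and so $|W|\le2\gamma n$. By~\eqref{eq:surplus}, the number of edges of $\Gamma_1$ that meet $W$ is at most
\[
M_1-|S|\le M_1-(N_1-|W|)+L/2\le|W|-3L/10 .
\]

Given $H_0$ and $C$, the selected chains of $H$ are independent of each other and of $W$. Each meets $W$ with probability at most $kJ|W|/|C|\le4kJ\gamma\le1/20$. So, with conditional probability $1-o(1)$, the number $t$ of selected chains that meet $W$ is at most $L/10$. Let $W^+$ consist of $W$ and the inner vertices of these $t$ chains. Then $|W^+|=|W|+(J-1)t$, and the number of edges of $\Gamma$ that meet $W^+$ is at most
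\[
|W|-3L/10+Jt\le|W^+|-L/5 .
\]
Thus every matching of $\Gamma$ misses at least $L/5$ vertices, contrary to~\eqref{eq:many}. So such an $S$ exists with probability $o(1)$.
\end{proof}

\begin{lemma}\label{lem:sdrs}
A.a.s.\ $\Gamma_1$ has at least $e^{0.71n}$ SDRs.
\end{lemma}

\begin{proof}
Take a matching from~\eqref{eq:many} and discard the edges of the selected chains. This leaves a matching of $\Gamma_1$ that misses at most $L/5$ edges. We complete it along short augmenting paths.

Suppose that a matching of $\Gamma_1$ misses a set $S_0$ of $j\ge1$ edges. As long as every vertex of $\partial S_i$ is a representative, let $S_{i+1}$ consist of $S_i$ and the edges represented in $\partial S_i$. Then $|S_{i+1}|\ge|\partial S_i|$. Since $M_1\le(\nu+\gamma)n$, Lemma~\ref{lem:hall} shows that this search ends at an unused vertex, along an augmenting path that involves at most
\[
\frac3\kappa\ln\frac nj+\frac{4\gamma n}{L}+3
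\]
edges. Summing over $j\le L/5$, we reach an SDR after changing the representatives of at most
\[
\frac{3L}{5\kappa}\ln\frac{5en}{L}+\frac{4\gamma n}5+\frac{3L}5\le\gamma n
\]
edges, because $\rho$ is small in terms of $\gamma$ and $\kappa$.

The original matching is determined by this SDR, the set of changed edges, and its own values on the changed edges and on the $JL\le\gamma n$ chain edges. So each SDR arises from at most $(k+1)^{2\gamma n}\sum_{i\le\gamma n}\binom{2n}i\le e^{0.01n}$ matchings.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Let $F$ consist of $H_0$ and all the gadgets of $\X_0$, and let $U=V(\Gamma_1)$. The edges of $F$ outside $\Gamma_1$ have distinct representatives outside $U$. For the edges of $H_0$, these come from the deletion process that defines the core. In a broken chain of type $j$, represent $e_i$ by $u_i$ if $i\le2j-2$, and by $u_{i-1}$ if $i\ge2j+1$. So, by Lemma~\ref{lem:sdrs}, a.a.s.\ $F$ has at least $e^{0.71n}$ SDRs with distinct traces on $U$.

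The hypergraph $F$ has at most $n+5rJL$ vertices, so $2^{|V(F)|}\le e^{0.70n}$. Its degrees sum to at most $3kn$, so
\[
\sum_{B\subseteq U,\ |B|=i}\ \prod_{v\in B}\deg(v)\le\binom{3kn}{i}.
\]
By Lemma~\ref{lem:hilbert} and~\eqref{eq:beta}, some $B\subseteq U$ with $|B|>2\beta n$ is free in $F$. By~\eqref{eq:sizes}, $|U\setminus C|\le\beta n$. Hence the set $B\cap C$ shows that $\X_0$ is good.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Let $\Gamma^*$ have $N$ vertices and $M\le n$ edges. Both $N/n$ and $M/n$ tend to $\nu$ in probability. Let $\mathcal T$ be the bipartite incidence graph of $\Gamma^*$. We speak of its \emph{vertex-nodes}, \emph{edge-nodes} and \emph{links}. The matchings of $\mathcal T$ are those of $\Gamma^*$, and there are at most $(k+1)^M$ of them.

By Proposition~\ref{prop:core}(b), $\mathcal T$ converges locally in probability to the following Galton--Watson tree. A root vertex-node has $D$ children and a root edge-node has $k$ children. Every other edge-node has $k-1$ children. Every other vertex-node has $\hat D-1$ children, where $\pr(\hat D=j)=j\,\pr(D=j)/k$.

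\subsection{The monomer--dimer free energy}

Let $z>0$. Give a matching of a graph $G$ the weight $z^u$, where $u$ is the number of uncovered nodes. Let $Z_G(z)$ be the total weight. By a \emph{random matching} we mean one chosen with probability proportional to its weight. The ratios $R(G,v)=Z_{G-v}(z)/Z_G(z)$ lie in $[0,1/z]$ and satisfy
\begin{equation}\label{eq:rec}
R(G,v)=\Big(z+\sum_{u\sim v}R(G-v,u)\Big)^{-1}.
\end{equation}
The random matching misses $v$ with probability $zR(G,v)$, and contains the link $uv$ with probability $R(G,v)R(G-v,u)$.

We recall why these quantities converge; compare~\cite{BLS}. Run~\eqref{eq:rec} on the subtree below a non-root edge-node, with arbitrary values in $[0,1/z]$ at depth $i$. As $i\to\infty$, the largest and smallest possible outputs converge monotonically to limits $x^+\ge x^-$. Define $w^+\ge w^-$ in the same way for a non-root vertex-node. Both pairs $(x^+,w^-)$ and $(x^-,w^+)$ solve the distributional equations
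\[
x\overset d=\frac1{z+w_1+\dots+w_{k-1}},\qquad w\overset d=\frac1{z+x_1+\dots+x_{\hat D-1}} .
\]
Here and below, the $x_i$ and $w_i$ are copies of $x$ and $w$, and all these variables, together with $D$ and $\hat D$, are independent. Put $X=z+x_1+\dots+x_D$ and $W=z+w_1+\dots+w_k$. By symmetry among the summands, any solution satisfies
\[
1-\ex\frac zX=k\,\ex\frac{xw}{1+xw}=1-\ex\frac zW .
\]
Hence $\ex(1/X^+)=\ex(1/W^-)\ge\ex(1/W^+)=\ex(1/X^-)$. This forces $x^+=x^-$ and $w^+=w^-$ almost surely. Write $x=x(z)$ and $w=w(z)$ for the common values.

Local convergence now has two consequences. First, the averages of $R(\mathcal T,v)$ over the vertex-nodes and over the edge-nodes tend in probability to $\ex(1/X)$ and $\ex(1/W)$. Second, the empirical distribution of the link probabilities tends in probability to the law of
\begin{equation}\label{eq:link}
\pi=\frac{x_1}{z+x_1+\dots+x_{\hat D}} .
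\end{equation}

\begin{lemma}\label{lem:bethe}
For every $z>0$, $N^{-1}\ln Z_{\mathcal T}(z)$ converges in probability to
\[
\Phi(z)=\ex\ln X+\ex\ln W-k\,\ex\ln(1+xw).
\]
\end{lemma}

\begin{proof}
The iterates of~\eqref{eq:rec} with boundary value $0$ are analytic on $\operatorname{Re}z>0$ and bounded there by $1/\operatorname{Re}z$. By Vitali's theorem the same holds for $x$ and $w$, so we may differentiate under the expectation. We have
\[
\ex\frac{x_1'+\dots+x_D'}{X}=k\,\ex\frac{x'w}{1+xw},\qquad \ex\frac{w_1'+\dots+w_k'}{W}=k\,\ex\frac{xw'}{1+xw}.
\]
So the terms involving $x'$ and $w'$ cancel, and $\Phi'(z)=\ex(1/X)+\ex(1/W)$. This is the limit of $N^{-1}(\ln Z_{\mathcal T})'=N^{-1}\sum_vR(\mathcal T,v)$. Moreover, $\Phi(z)-2\ln z\to0$ as $z\to\infty$, and
\[
0\le\ln Z_{\mathcal T}(z)-(N+M)\ln z\le kM\ln(1+z^{-2}).
\]
The lemma follows by integrating from $z$ to a large constant, using bounded convergence.
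\end{proof}

Let $g(s)=\ex s^D=(e^{\lambda s}-1-\lambda s)/(e^\lambda-1-\lambda)$, and define
\[
\chi(s)=s-g(s)-(1-1/k)(1-s)g'(s),\qquad G(t)=\ex e^{-tx}.
\]

\begin{lemma}\label{lem:chi}
We have $\chi>0$ on $(0,1)$. Moreover, for every $z>0$,
\[
\Phi(z)\ \ge\ \int_0^\infty\chi(G(t))\frac{dt}t\ \ge\ \ex\,a_k(D),\quad\mbox{where } a_k(j)=\ln j-\Big(1-\frac1k\Big)j\ln\frac j{j-1}.
\]
\end{lemma}

\begin{proof}
Since $g'(1)=k$ and $g'''=\lambda g''$, we have $\chi(0)=\chi(1)=\chi'(1)=0$ and
\[
\chi''(s)=\frac{g''(s)}k\big(k-2-(k-1)\lambda(1-s)\big).
\]
So, for some $s_0\in(0,1)$, $\chi$ is concave on $[0,s_0]$ and strictly convex on $[s_0,1]$. Convexity gives $\chi>0$ on $[s_0,1)$, and concavity then gives $\chi>0$ on $(0,s_0]$.

Since $W\overset d=1/x+w$, we have $\Phi(z)=\ex\ln X-\ex\ln x-(k-1)\,\ex\ln(1+xw)$. Apply the identity $\ln(b/a)=\int_0^\infty(e^{-at}-e^{-bt})\,dt/t$, writing $1+xw=(1/w+x)/(1/w)$. This gives
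\begin{align*}
\ex\ln X-\ex\ln x&=\int_0^\infty\big(G-e^{-zt}g(G)\big)\frac{dt}t,\\
\ex\ln(1+xw)&=\int_0^\infty e^{-zt}\,\frac{g'(G)}k\,(1-G)\frac{dt}t .
\end{align*}
The first inequality follows, because $e^{-zt}\le1$.

The function $-\ln G$ is concave and vanishes at $0$, so $t|G'|\le G\ln(1/G)$. Also $G$ decreases from $1$ to $0$. Since $\chi\ge0$, it follows that
\[
\int_0^\infty\chi(G(t))\frac{dt}t\ge\int_0^1\frac{\chi(s)\,ds}{s\ln(1/s)}=\int_0^\infty\chi(e^{-t})\frac{dt}t .
\]
Finally, $\chi(e^{-t})=\ex\big[e^{-t}-e^{-Dt}-(1-1/k)D(e^{-(D-1)t}-e^{-Dt})\big]$. So the last integral equals $\ex\,a_k(D)$.
\end{proof}

\begin{lemma}\label{lem:number}
For every $k\ge6$, $\nu\,\ex\,a_k(D)>0.721$.
\end{lemma}

\begin{proof}
Let $a_\infty(j)=\ln j-j\ln(j/(j-1))$, so that $a_k\ge a_\infty$. Both functions increase with $j$. As $\lambda$ grows, $\nu$ increases and $D$ increases stochastically. The left side of the first equation in~\eqref{eq:alpha} equals $5.997\ldots$ at $5.9$ and $6.948\ldots$ at $6.9$. Hence $\lambda_6>5.9$, and $\lambda_k>6.9$ for $k\ge7$. It therefore suffices to bound $\sum_{j\ge2}\pr({\rm Po}(\lambda)=j)\,a(\min\{j,9\})$ for $(\lambda,a)=(5.9,a_6)$ and for $(\lambda,a)=(6.9,a_\infty)$. The terms are as follows.
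\[
\begin{array}{c|rrrrrrrr}
j&2&3&4&5&6&7&8&\ge9\\ \hline
{\rm Po}(5.9)&.0477&.0938&.1383&.1632&.1605&.1353&.0998&.1426\\
a_6&-.4621&.0849&.4274&.6797&.8802&1.0467&1.1892&1.3139\\ \hline
{\rm Po}(6.9)&.0240&.0552&.0952&.1314&.1511&.1489&.1284&.2580\\
a_\infty&-.6931&-.1178&.2356&.4937&.6978&.8669&1.0112&1.1372
\end{array}
\]
The two sums are $0.7448\ldots$ and $0.7218\ldots$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}(a)}

By Lemmas~\ref{lem:bethe}--\ref{lem:number}, for every fixed $z>0$, a.a.s.\ $Z_{\mathcal T}(z)\ge e^{0.721n}$. Let $z<1$ satisfy $(k+1)z^\theta\le1$. The matchings that leave more than $\theta n$ nodes uncovered have total weight at most $(k+1)^nz^{\theta n}\le1$. Every matching has weight at most $1$. So a.a.s.\ at least $e^{0.72n}$ matchings leave at most $\theta n$ nodes uncovered. Each of them has size at least $(N+M-\theta n)/2\ge(\nu-\theta)n$. \qed

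\medskip
The same estimate shows that, for such $z$, a.a.s.
\begin{equation}\label{eq:monomers}
\mbox{the random matching leaves at most $2\theta n$ nodes uncovered on average.}
\end{equation}
In particular, $\ex(z/X)\to0$ as $z\to0$.

\subsection{Proof of Lemma~\ref{lem:key}(b)}

We show that most links have probability bounded away from zero, and that many links join $\partial S$ to edges outside $S$.

\begin{lemma}\label{lem:spread}
For every $\eta>0$ there is $b>0$ such that, for every sufficiently small fixed $z>0$, a.a.s.\ all but at most $\eta n$ links belong to the random matching with probability at least $b$.
\end{lemma}

\begin{proof}
Let $z\le1$. Then $\Phi(z)\le\ln(k+1)$ by Lemma~\ref{lem:bethe}. For $0<\xi<1/2$, define $t_1<t_2$ by $G(t_1)=1-\xi$ and $G(t_2)=\xi$. By Lemma~\ref{lem:chi},
\[
\ln(t_2/t_1)\min_{[\xi,1-\xi]}\chi\le\ln(k+1),
\]
so $t_2/t_1$ is bounded independently of $z$. Markov's inequality gives $\pr(x>1/t_1)\le\xi/(1-e^{-1})$ and $\pr(x<1/t_2)\le e\xi$. Hence the laws of $(x_1+\dots+x_{\hat D})/x_1$ for $0<z\le1$ form a tight family.

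Also $z/(z+x_1+\dots+x_{\hat D})\to0$ in probability as $z\to0$, because $\ex(z/X)\to0$ and $\hat D$ stochastically dominates $D$. So there is $b>0$ such that the variable in~\eqref{eq:link} satisfies $\pr(\pi\le b)\le\eta/(2k)$ for all small $z$. Since $\mathcal T$ has at most $kn$ links, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:cross}
For every $\gamma>0$ there is $\zeta>0$ such that a.a.s.\ the following holds. For every set $S$ of edges of $\Gamma^*$ with $\gamma n\le|S|\le(\nu-\gamma)n$, at least $\zeta n$ links join $\partial S$ to edges outside $S$.
\end{lemma}

\begin{proof}
Condition on the number $d_v\ge2$ of slots that each vertex $v$ occupies in $\Gamma^*$, and use Proposition~\ref{prop:core}(b). Let $h$ be the binary entropy function, with natural logarithms. If $S$ violates the claim, then $\partial S$ occupies $d$ slots, where $k|S|\le d\le k|S|+k\zeta n$.

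For every $y>0$, the number of vertex sets that occupy exactly $d$ slots is at most
\[
y^{-d}\prod_v(1+y^{d_v})\le y^{-d}(1+y^2)^{kM/2}.
\]
Optimising over $y$ gives the bound $\exp\big(\frac{kM}2h(\frac d{kM})\big)$. Such a set contains all the edges of $S$ with probability $\binom d{k|S|}/\binom{kM}{k|S|}$. Put $\sigma=|S|/M$, which is bounded away from $0$ and $1$. For given $|S|$ and $d$, the expected number of violations is at most
\[
\exp\Big(M\big[(1+k/2-k)h(\sigma)+O(\zeta\ln(1/\zeta))+o(1)\big]\Big).
\]
This is exponentially small when $\zeta$ is small, and there are $O(n^2)$ choices of $|S|$ and $d$.
\end{proof}

Given $\gamma$, take $\zeta$ from Lemma~\ref{lem:cross}, and take $b$ from Lemma~\ref{lem:spread} with $\eta=\zeta/2$. Then take $z$ small enough for Lemma~\ref{lem:spread} and for~\eqref{eq:monomers} with $\theta=b\zeta/8$. Let $\gamma n\le|S|\le(\nu-\gamma)n$. On average, the random matching uses at least $|S|-b\zeta n/4$ vertices of $\partial S$ for edges in $S$. It also uses, on average, at least $b\zeta n/2$ vertices of $\partial S$ for edges outside $S$. Therefore $|\partial S|\ge|S|+b\zeta n/4$. This proves Lemma~\ref{lem:key}(b) with $\kappa=b\zeta/4$. \qed

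\end{document}
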